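# MIXED-RATES ASYMPTOTICS FOR TAME CRITERION FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Limit laws are derived for estimators that minimize an empirical criterion whose population version has a degenerate minimum. No expansion of the criterion is prescribed, no rates are supplied in advance and no convexity is assumed. If the population criterion is tame, for instance analytic or semialgebraic, then with probability tending to one the estimator solves a linearly perturbed population problem exactly. Consequently, its components in a suitable orthonormal basis converge jointly in distribution at exact power rates. For analytic losses, consistency and an isolated population minimum suffice. In particular, maximum likelihood estimators in identifiable analytic models have limit laws with rational exponents, whatever the rank of the Fisher information.

**1. Introduction.** Let $\theta_n$ minimize an empirical criterion $G_n(\theta)=P_ng_\theta$ over a subset of $\mathbb R^d$, and suppose that it is consistent for the minimizer $0$ of $G(\theta)=Pg_\theta$. When the Hessian of $G$ at the origin is singular, different components of $\theta_n$ may converge at different rates. Radchenko [11, Theorem 3] found the limit law when $\theta$ splits as $(a,b)$ and

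$$
G(a,b)\approx\psi_1(a)+\psi_2(b)+\sum_i\phi_i(a,b),\qquad G(a,b)\gtrsim\|a\|^\alpha+\|b\|^\beta. \tag{1}
$$

Here $\psi_1$ and $\psi_2$ are positive and homogeneous of degrees $\alpha>\beta$, and each $\phi_i$ is homogeneous in each argument. The proof rescales the criterion and minimizes its limit. Many polynomials are not of the form (1). Even when (1) holds, the limit criterion may have several minimizers, and then it does not determine the answer.

Later results also start from a given scaling or expansion. Masuda and Shimizu [6] add convergence of moments for regularized estimators. Eltzner and Huckemann [4] treat Fréchet means when $G$ is, to leading order, a sum of equal powers. The closest work is that of Nakabayashi [8], who proves for Fréchet means that $n^{1/2}\nabla G(\theta_n)$ is asymptotically Gaussian. A limit law for $\theta_n$ follows there if one knows a linear scaling under which $\nabla G$ converges to a homeomorphism, or under which a local inverse of $\nabla G$ converges. The same paper gives an oscillating $G$ for which no scaling works, so some regularity is indispensable.

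For singular Fisher information, the theory of Rotnitzky, Cox, Bottai and Robins [13] requires rank $d-1$, as does the method of moments theory in Kruiniger [5]. Watanabe [14] treats general analytic models, with limit theorems aimed at likelihood and risk values.

The present paper proves that a scaling and a limit law always exist when $G$ is tame. Theorem 1 approximates the law of $\theta_n$ by that of the minimizer of a Gaussian perturbation of $G$, on all scales at once. Theorem 2 produces the directions, the exact rates and the limit. Theorem 3 applies these results to nonsmooth M-estimation. It dispenses with (1) and allows constraints and any number of rates, at the price of a stronger condition on the empirical process than the one in [11]. Theorem 4 shows that for analytic losses no condition on the empirical process, the Hessian or the covariance of the score is needed.

Several ideas have precedents. Linear perturbations are used in statistics by Duchi and Ruan [3], and Domínguez Corella and Lê [1] compare stability under linear and Lipschitz perturbations. Lemma 1 below is an instance of the principle, developed by Ricceri [12], that uniqueness of minimizers yields a minimax equality. Lemma 2 is a classical covering estimate; see Yomdin and Comte [15]. Nguyen, Westerhout and Guo [9] use tameness to bound rates for empirical minimizers, and finitely generated ideals are a basic tool in [14].

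Sections 2, 3 and 4 state the results. Sections 5, 6 and 7 work out examples that the results cited above do not settle. The proofs are collected in Section 8.

Throughout, $P_n$ is the empirical measure of $n$ independent observations from $P$, and $\nu_n=n^{1/2}(P_n-P)$. A prime denotes transposition, $\rightsquigarrow$ denotes convergence in distribution, and "null" refers to Lebesgue measure. The relation $f\gtrsim g$ means that $f\ge cg$ near the origin for some $c>0$. Estimators are assumed measurable. For other random quantities, outer and inner probabilities are understood.

**2. Approximating distribution.** Fix an *o-minimal structure*. This is a collection of subsets of the spaces $\mathbb R^k$, called *definable*, that contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its members in $\mathbb R$ must be finite unions of points and intervals. A function is definable if its graph is, and a definable family is the collection of fibers of one definable set.

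The main example is the structure $\mathbb R_{\rm an}$ of globally subanalytic sets. It contains all compact subanalytic sets and the restrictions of analytic functions to compact balls inside their domains. The following facts are in van den Dries and Miller [2].

- (O1) A set described by a first-order formula involving definable sets is definable.
- (O2) A definable set is Borel and has finitely many connected components, each definable. Their number is bounded over a definable family.
- (O3) A definable set is null if and only if its interior is empty. Its boundary is always null.
- (O4) A definable function on an open set is $C^1$ outside a closed definable null set.

Let $\Theta\subset\mathbb R^d$ be compact and definable, and let $\Phi:\Theta\to\mathbb R^m$ be continuous and definable. Let $K(\lambda,\theta)$ be a real definable function that is lower semicontinuous in $\theta\in\Theta$. Consider random criteria

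$$
G_n(\theta)=K(\lambda_n,\theta)-n^{-1/2}\,[Z_n'\Phi(\theta)+R_n(\theta)], \tag{2}
$$

where $\lambda_n$ is an arbitrary nonrandom sequence of parameters. Typically $K$ is the population criterion plus a penalty, $\Phi(\theta)=\theta$, and $Z_n$ is the normalized score. Write $S_n(z)$ for the set of minimizers over $\Theta$ of

$$
K(\lambda_n,\theta)-n^{-1/2}z'\Phi(\theta),
$$

and $T_n(z)$ for its first element in the lexicographic order.

THEOREM 1. *Let $\theta_n$ be random vectors and $B_n\subset\Theta$ nonrandom sets. Assume the following.*

(i) *$Z_n\rightsquigarrow Z$, where $Z\sim N(0,\Sigma)$ and $\Sigma$ is nonsingular.*

(ii) *With probability tending to one, $\theta_n$ lies in $B_n$, minimizes $G_n$ over $B_n$, and lexicographically precedes every other such minimizer with the same value of $\Phi$.*

(iii) *For each $M$ and all large $n$, $S_n(z)\subset B_n$ whenever $\|z\|\le M$.*

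(iv) *For some $\omega_n=o_p(1)$,*

$$
|R_n(\theta)-R_n(\vartheta)|\le\omega_n\|\Phi(\theta)-\Phi(\vartheta)\|\qquad\text{for all }\theta,\vartheta\in B_n.
$$

*Then:*

(a) *for each $\eta>0$, with probability tending to one, $\theta_n=T_n(y)$ for some $y$ with $\|y-Z_n\|\le\eta$;*

(b) *for each definable family $\mathcal D$ of subsets of $\mathbb R^d$,*

$$
\sup_{D\in\mathcal D}\big|\mathbb P\{\theta_n\in D\}-\mathbb P\{T_n(Z)\in D\}\big|\to0. \tag{3}
$$

The rule for ties in (ii) is vacuous when $\Phi$ is one-to-one. The family $\mathcal D$ may consist of all sets given by a bounded number of polynomial equations and inequalities of bounded degree. That family is invariant under linear rescaling, so (3) covers every linear normalization simultaneously. It also covers events such as exact sparsity.

REMARK. The proof gives a finite-sample bound. Let $\pi_n$ be the Prokhorov distance between the laws of $Z_n$ and $Z$. Let $E_n(\eta)$ be the event on which the properties in (ii) hold, $\omega_n\le\eta$, and $S_n(y)\subset B_n$ for all $\|y-Z_n\|\le\eta$. The supremum in (3) is at most

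$$
C(\eta+\pi_n)+\mathbb P^*\{E_n(\eta)^c\}, \tag{4}
$$

where $C$ does not depend on $n$, $\lambda_n$ or $\eta$.

**3. Rates of convergence.** The structure is *polynomially bounded* if every definable function of one variable is $O(x^N)$ at infinity for some $N$. Call a real number $\tau$ *admissible* if $x\mapsto x^\tau$ is definable on $(0,\infty)$. The admissible numbers form a field. The structure $\mathbb R_{\rm an}$ is polynomially bounded, with the rationals as its admissible numbers. Adjoining all real powers preserves polynomial boundedness [7]. The following result is due to Miller [7, Proposition 5.2]; see also [2, Section 4].

- (O5) Let $f(\varepsilon,x)$ be a real function definable in a polynomially bounded structure. There are finitely many admissible numbers $\sigma_i$ with the following property. For each $x$, either $f(\varepsilon,x)=0$ for all small $\varepsilon>0$, or $\varepsilon^{-\sigma_i}f(\varepsilon,x)$ has a finite nonzero limit as $\varepsilon\downarrow0$ for some $i$.

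DEFINITION 1. Let $h:\Theta\to\mathbb R^p$ be definable and let $U\subset\mathbb R^m$ be nonempty, open and definable. Say that $h(\theta_n)$ has a *mixed-rates limit on $U$* if there are an orthonormal basis $u_1,\dots,u_p$, exponents $\tau_j$ that are admissible or infinite, and definable functions $\xi_j$ such that

$$
\begin{aligned}
1\{Z_n\in U\}\,[n^{\tau_j}u_j'h(\theta_n)-\xi_j(Z_n)]&=o_p(1)&&\text{if }\tau_j<\infty,\\
\mathbb P\{Z_n\in U,\ u_j'h(\theta_n)\ne0\}&\to0&&\text{if }\tau_j=\infty,
\end{aligned}\tag{5}
$$

and no nontrivial linear combination of functions $\xi_j$ that share a finite exponent vanishes almost everywhere on $U$. The limit is *sharp* if every such combination is nonzero almost everywhere on $U$.

The requirement on linear combinations makes the rates exact, because no rotation of the basis can reveal a faster component. For a sharp limit, no such combination has an atom at zero.

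THEOREM 2. *Let the structure be polynomially bounded, and let the conditions of Theorem 1 hold with $\lambda_n=n^{-1/2}$ and $K$ defined on $(0,1]\times\Theta$. For every definable $h$ the following hold.*

(a) *The sequence $h(\theta_n)$ has a mixed-rates limit on $\mathbb R^m$. In particular,*

$$
\big(n^{\tau_j}u_j'h(\theta_n)\big)_{j:\,\tau_j<\infty}\rightsquigarrow\big(\xi_j(Z)\big)_{j:\,\tau_j<\infty}.
$$

(b) *Up to a null set, $\mathbb R^m$ is a finite disjoint union of open definable sets, on each of which $h(\theta_n)$ has a sharp mixed-rates limit.*

(c) *If $K$ does not depend on $\lambda$, these sets are cones and $\xi_j(cz)=c^{2\tau_j}\xi_j(z)$ for $c>0$.*

(d) *Let $h=\Phi$, and write $\partial_k$ for the derivative along $u_k$. Almost everywhere, $\partial_k\xi_j=0$ whenever $\tau_k>\tau_j$. Over each group of indices sharing a finite exponent, the matrix $(\partial_k\xi_j)$ is symmetric and nonnegative definite.*

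*In (a) and (b), $\xi_j(z)=\lim_n n^{\tau_j}u_j'h(T_n(z))$ almost everywhere.*

The rates and the limit are thus determined by a nonrandom problem. Conversely, any almost everywhere limit computed for $T_n$ transfers to $\theta_n$, by Lemma 3. Part (d) says that the slow components locally ignore the noise in the fast directions, and that each block is locally a monotone gradient in its own noise. The two-step minimization in [11] has this triangular form, which is now seen to be a general phenomenon.

**4. M-estimators.** Let $A\subset\mathbb R^d$ be a closed set containing the origin, and let the integrable functions $g_\theta$ satisfy $g_0\equiv0$. Suppose that $\theta_n$ minimizes $G_n(\theta)=P_ng_\theta$ over $A$ and that $\theta_n=o_p(1)$. Put $G(\theta)=Pg_\theta$, and let $\Theta$ be the intersection of $A$ with a sufficiently small closed ball around the origin.

THEOREM 3. *Let $\Theta$ be definable in a polynomially bounded structure. Suppose that there is a square-integrable $\Delta$ with nonsingular covariance matrix such that, for all $\delta_n\to0$,*

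$$
\sup\frac{|\nu_n[g_\theta-g_\vartheta-(\theta-\vartheta)'\Delta]|}{\|\theta-\vartheta\|}=o_p(1), \tag{6}
$$

*where the supremum is over distinct $\theta,\vartheta\in A$ of norm at most $\delta_n$. Assume one of the following:*

(a) *on $\Theta$, the function $G$ is definable, lower semicontinuous and positive away from the origin;*

(b) *for some integer $k\ge2$, $G$ is the restriction of a $C^k$ function and $G(\theta)\gtrsim\|\theta\|^k$ on $A$.*

*Then Theorems 1 and 2 apply with $\Phi(\theta)=\theta$ and $Z_n=-\nu_n\Delta$. In case (a), $K=G$. In case (b), $K$ is the Taylor polynomial of $G$ of degree $k$.*

For a smooth $G$, therefore, only a lower bound like the one in (1) remains, and for a definable $G$ even that is unnecessary.

Condition (6) does not require a smooth loss. Suppose that $\theta\mapsto g_\theta(x)$ is Lipschitz near the origin, with an integrable constant. Let $\dot g_\theta(x)$ be jointly measurable and, for each $x$, equal to the gradient at almost every $\theta$. Put $\Delta=\dot g_0$. The process $\nu_n(g_\theta-\theta'\Delta)$ is then Lipschitz, and by Fubini's theorem and dominated convergence its gradient is $\nu_n(\dot g_\theta-\Delta)$ almost everywhere. Hence (6) holds if the coordinates of $\dot g_\theta$ form Donsker classes and $\dot g_\theta\to\Delta$ in $L_2(P)$ as $\theta\to0$.

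This covers $k$-means when the boundaries of the optimal cells carry no mass (compare Pollard [10]), and in particular the example in [11, Section 7]. For Fréchet means, these properties of the gradients are established in [8].

REMARK. The hypotheses of Theorem 3 do not formally contain those of [11, Theorem 3]. That theorem permits unstructured remainders in (1) and a singular covariance. It also controls the empirical process only between the pairs $(a,b),(0,0)$ and $(a,b),(a,0)$. Section 5 shows that this weaker control does not determine the limit law, even for a polynomial $G$.

The next theorem removes both (6) and the condition on the covariance.

THEOREM 4. *Let $A$ be subanalytic, and let $G$ be positive on $\Theta\setminus\{0\}$. Suppose that, for some $\rho>0$ and all $\theta\in A$ with $\max_i|\theta_i|<\rho$,*

$$
g_\theta(x)=\sum_\kappa c_\kappa(x)\theta^\kappa,\qquad\text{where}\quad\sum_\kappa\rho^{2|\kappa|}Pc_\kappa^2<\infty, \tag{7}
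$$

*and that the coefficients $c_\kappa$ are not all almost surely constant. Let $\theta_n$ be the lexicographically first minimizer.*

*Then there are an analytic map $\Phi$ and normalized sums $Z_n$ of independent, identically distributed vectors for which Theorems 1 and 2 apply in $\mathbb R_{\rm an}$, with $K=G$. In particular, $\theta_n$ has a mixed-rates limit whose finite exponents are positive and rational.*

*If $g_\theta-g_\vartheta$ is not almost surely constant for any distinct $\theta,\vartheta\in\Theta$, the rule for ties is unnecessary.*

Condition (7) holds when the loss extends holomorphically to a fixed complex neighborhood of the origin with a square-integrable envelope. For $g_\theta=\log(p_0/p_\theta)$ in an identifiable model with common support, $G$ is the Kullback–Leibler divergence and the last condition of the theorem is automatic. Under (7), a consistent maximum likelihood estimator thus has a mixed-rates limit for every rank of the information matrix, including zero.

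REMARK. In Theorems 3(a) and 4 one may add to $G_n$ a penalty $n^{-c}J(\theta)$, where $c>0$ is admissible and $J$ is bounded, definable and lower semicontinuous on $\Theta$. The proofs are unchanged, with $K(\lambda,\theta)=G(\theta)+\lambda^{2c}J(\theta)$.

**5. Example: a tie in the limit.** Suppose that the conditions of Theorem 3 hold on $A=\mathbb R^2$ with

$$
G(a,b)=a^8+(b^2-a^4)^2.
$$

This has the form (1) with $\alpha=8$ and $\beta=4$. Write $\varepsilon=n^{-1/2}$ and substitute $a=\varepsilon^{1/7}s$ and $b=\varepsilon^{2/7}t$. The perturbed criterion becomes $\varepsilon^{8/7}$ times

$$
s^8+(t^2-s^4)^2-z_1s-\varepsilon^{1/7}z_2t.
$$

The limit criterion of [11] omits the last term. It has two minimizers $(s_*,\pm s_*^2)$, where $s_*=(z_1/8)^{1/7}$. Since $G$ is even in $b$, the true minimizer satisfies $z_2t\ge0$. It also satisfies $4b(b^2-a^4)=\varepsilon z_2$. Lemma 3 gives

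$$
\big(n^{1/14}a_n,\ n^{1/7}b_n,\ n^{5/14}(b_n^2-a_n^4)\big)\rightsquigarrow\Big(s_*,\ \operatorname{sgn}(Z_2)s_*^2,\ \frac{|Z_2|}{4s_*^2}\Big),
$$

with $s_*$ evaluated at $Z$. This applies, for instance, to the loss $G(a,b)-x_1a-x_2b$ with standard normal observations.

Now add $-x_1ab^{1/3}$ to that loss. Neither $G$ nor $\Delta$ changes, and all the hypotheses of [11, Theorem 3] still hold. Indeed, the new term is $o(\|(a,b)\|)$ and can be placed in the remainder $l_{a,b}$ of that theorem. Its empirical process is $O_p(n^{-1/14-1/21})$ on the relevant rectangles, where $o_p(n^{-1/14})$ is required.

The rescaled criterion, however, gains the term $-\varepsilon^{2/21}z_1st^{1/3}$, which dominates $\varepsilon^{1/7}z_2t$. Because $z_1s_*>0$, the limit of $n^{1/7}b_n$ is now $+s_*^2$. So those hypotheses are compatible with two different limit laws.

**6. Example: a cusp.** Suppose that the conditions of Theorem 3 hold on $A=\mathbb R^2$ with

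$$
G(a,b)=(b^2-a^3)^2+a^8.
$$

This function vanishes to order at most six along every line, but to order eight along $b^2=a^3$. It therefore fails (1) in all linear coordinates.

Fix $z$ with $z_1z_2\ne0$. Let $(a,b)=T_n(z)$, which tends to zero, and put $w=b^2-a^3$. Then

$$
4bw=\varepsilon z_2,\qquad 8a^7-6a^2w=\varepsilon z_1.
$$

By symmetry $bz_2\ge0$, so $w>0$. Also $a\neq0$.

If $a>0$, then $|b|>a^{3/2}$, and the first equation gives $a^2w=O(\varepsilon a^{1/2})=o(\varepsilon)$. Hence $z_1>0$ and $8a^7\sim\varepsilon z_1$. It follows that $w=o(a^3)$ and $|b|\sim a^{3/2}$.

If $a<0$, then $w\ge|a|^3$, so $z_1<0$ and $6a^2w\sim\varepsilon|z_1|$. Comparison with the first equation gives $b=O(a^2)$, and hence $w\sim|a|^3$.

Conditionally on the sign of the first coordinate of $Z_n$, it follows that

$$
\begin{aligned}
(n^{1/14}a_n,\ n^{3/28}b_n)&\rightsquigarrow\big(s,\ \operatorname{sgn}(Z_2)s^{3/2}\big),& s&=(Z_1/8)^{1/7},&&\text{given }Z_1>0,\\
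(n^{1/10}a_n,\ n^{1/5}b_n)&\rightsquigarrow\big(-s,\ Z_2/(4s^3)\big),& s&=(|Z_1|/6)^{1/5},&&\text{given }Z_1<0.
\end{aligned}
$$

Both rates are random, so the partition in Theorem 2(b) cannot be avoided.

**7. Example: a sum of exponentials.** Consider least squares in the model

$$
Y=e^{\theta_1X}+e^{\theta_2X}+e^{\theta_3X}+\zeta,\qquad -1\le\theta_1\le\theta_2\le\theta_3\le1,
$$

with true parameter zero. Assume that $X$ is bounded with infinite support, and that $\zeta$ is independent of $X$ with mean zero and variance one. The estimator is consistent by the uniform law of large numbers. The information matrix has rank one in three dimensions.

Let $\mu=\Phi(\theta)$ consist of the first three power sums of the $\theta_j$. The higher power sums are polynomials in $\mu$ without linear terms. The regression function is therefore entire in $\mu$ and equals $3+\mu'v+O(\|\mu\|^2)$, where $v=(X,X^2/2,X^3/6)'$. Theorem 1 applies with this $\Phi$ and $Z_n=2\nu_n(\zeta v)$, because the second derivatives of $R_n$ in $\mu$ are uniformly $O_p(1)$ near zero. Moreover, $G=\mu'H\mu+O(\|\mu\|^3)$, where $H=Pvv'$ is nonsingular.

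Write $q_k=\sum_j(\theta_j-\bar\theta)^k$. Near zero, the only constraints are $q_2\ge0$ and $|q_3|\le q_2^{3/2}/\sqrt6$. The sets $\Phi(\Theta)/\varepsilon$ thus converge to the half-plane $\{w_2\ge0,\ w_3=0\}$. Hence $\Phi(T_n(z))/\varepsilon$ converges to the minimizer $w$ of $w'Hw-z'w$ over this half-plane. Within $o(\varepsilon)$ of $\varepsilon w$, the gradient in $\mu$ of the perturbed criterion is $-\varepsilon(\ell+o(1))$, where $\ell=z-2Hw$. Almost every $z$ falls into one of three cones.

If $w_2>0$ and $\ell_3>0$, then $q_3$ must take its largest value given $\bar\theta$ and $q_2$. On this cone $\theta_{n1}=\theta_{n2}$ with probability tending to one, and

$$
n^{1/4}\theta_n\rightsquigarrow\sqrt{w_2/6}\,(-1,-1,2),\qquad n^{1/2}\sum_j\theta_{nj}\rightsquigarrow w_1.
$$

If $w_2>0$ and $\ell_3<0$, the same holds with $\theta_{n2}=\theta_{n3}$ and the vector $(-2,1,1)$.

If $w_2=0$ and $\ell_2<0$, replacing each $\theta_j$ by $\bar\theta$ changes the criterion by $\varepsilon q_2(\ell_2+o(1))$, which forces $q_2=0$. On this cone all three coordinates coincide with probability tending to one, and $n^{1/2}\theta_{nj}\rightsquigarrow w_1/3$.

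**8. Proofs.**

8.1. *Proof of Theorem* 1. For a lower semicontinuous $F:\Theta\to\mathbb R$, put

$$
\varphi(y)=\max_{\theta\in\Theta}\,[y'\Phi(\theta)-F(\theta)],
$$

and let $S(y)$ be the set of maximizers. The function $\varphi$ is convex and Lipschitz, and $\Phi(\theta)$ is a subgradient at $y$ for each $\theta\in S(y)$. Where $\varphi$ is differentiable, therefore, $\Phi=\nabla\varphi(y)$ on all of $S(y)$.

The first lemma replaces a Lipschitz perturbation by a linear one, without error.

LEMMA 1. *Let $\varphi$ be differentiable at each point of the closed ball $Q$ with center $z$ and radius $\eta$. Suppose that $\hat\theta\in\Theta$ satisfies*

$$
F(\hat\theta)-z'\Phi(\hat\theta)\le F(\theta)-z'\Phi(\theta)+\eta\|\Phi(\theta)-\Phi(\hat\theta)\| \tag{8}
$$

*for all $\theta\in\bigcup_{y\in Q}S(y)$. Then $\hat\theta\in S(y)$ for some $y\in Q$.*

PROOF. Let $y$ minimize over $Q$ the nonnegative function $\Gamma(y)=\varphi(y)-y'\Phi(\hat\theta)+F(\hat\theta)$. Take $\theta\in S(y)$ and set $v=\Phi(\theta)-\Phi(\hat\theta)=\nabla\Gamma(y)$. By first-order optimality, $y$ minimizes the linear function $x\mapsto v'x$ over $Q$. Hence $v'(y-z)=-\eta\|v\|$. Inequality (8) now gives

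$$
\Gamma(y)=[F(\hat\theta)-F(\theta)+z'v]+(y-z)'v\le\eta\|v\|-\eta\|v\|=0.
$$

Thus $\hat\theta$ attains the maximum that defines $\varphi(y)$. □

LEMMA 2. *For every definable family of null sets $N\subset\mathbb R^m$ there is a constant $C$ such that $\mathbb P\{\operatorname{dist}(Z,N)\le r\}\le Cr$ for all members $N$ and all $r>0$.*

PROOF. Assume $r\le1$. By (O2), there is a bound $b$ on the number of components of $N\cap L$, valid for all members $N$ and all affine subspaces $L$. Tile $\mathbb R^m$ by a grid of closed cubes of side $r$. Since $N$ is null, the grid can be shifted so that no vertex lies in $N$.

Fix a unit cube $Q$, and consider the tiles within distance $2$ of $Q$ that meet $N$. In each, choose a face of least dimension that meets $N$, the tile itself being allowed. This dimension is at least one. The relative boundary of the face misses $N$, so its relative interior contains a whole component of $N\cap L$, where $L$ is its affine hull. Each $L$ is therefore the hull of at most $b$ chosen faces.

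There are $O(r^{1-m})$ possible hulls, and each face belongs to at most $2^m$ tiles. So there are $O(r^{1-m})$ tiles under consideration, and the points of $Q$ within distance $r$ of $N$ have volume $O(r)$. The constants do not depend on $Q$ or $N$. Multiply by the maximum of the Gaussian density on $Q$ and sum over the cubes of the integer lattice. □

PROOF OF THEOREM 1. Take $F=n^{1/2}K(\lambda_n,\cdot)$, so that $S=S_n$. Let $N_n$ be the set where $\varphi$ is not differentiable. It is null by convexity. By (O1), all the sets $N_n$ belong to one definable family, indexed by $\lambda$ and the factor multiplying $K$.

Work on the event $E_n(\eta)\cap\{\operatorname{dist}(Z_n,N_n)>\eta\}$. The inequality $G_n(\theta_n)\le G_n(\theta)$ and condition (iv) give (8), with $z=Z_n$ and $\hat\theta=\theta_n$, for all $\theta\in B_n$. By Lemma 1, $\theta_n\in S_n(y)$ for some $y$ with $\|y-Z_n\|\le\eta$.

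The map $\Phi$ is constant on $S_n(y)$. Hence so is $F$, and so is $R_n$ by (iv). Every point of $S_n(y)$ thus minimizes $G_n$ over $B_n$ and has the same value of $\Phi$ as $\theta_n$. The rule for ties gives $\theta_n=T_n(y)$.

By Lemma 2 and the definition of the Prokhorov distance,

$$
\mathbb P\{\operatorname{dist}(Z_n,N_n)\le\eta\}\le C(\eta+\pi_n). \tag{9}
$$

Conditions (i)–(iv) imply that $\pi_n\to0$ and that $\mathbb P^*\{E_n(\eta)^c\}\to0$ for each $\eta$. Since $\eta$ can be taken arbitrarily small, (a) follows.

For $D\in\mathcal D$, put $D_n=T_n^{-1}(D)$. By (O1) and (O3), the boundaries $\partial D_n$ belong to one definable family of null sets. So (9) also holds with $\partial D_n$ in place of $N_n$. If, on the event above, $\operatorname{dist}(Z_n,\partial D_n)>\eta$, then $y$ and $Z_n$ are either both in $D_n$ or both outside it. In that case $\theta_n\in D$ exactly when $Z_n\in D_n$.

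Finally, applying the Prokhorov inequality to $D_n$ and to its complement, and then Lemma 2, gives

$$
|\mathbb P\{Z_n\in D_n\}-\mathbb P\{Z\in D_n\}|\le C\pi_n.
$$

These bounds prove (4), and hence (b). □

8.2. *Proof of Theorem* 2. Let $T(\varepsilon,z)$ be the lexicographically first minimizer of $K(\varepsilon,\theta)-\varepsilon z'\Phi(\theta)$. Put $f(\varepsilon,z)=h(T(\varepsilon,z))$, which is definable by (O1).

LEMMA 3. *Assume the conditions of Theorem 2. Let $U$ be open and definable, let $u\in\mathbb R^p$, and let $\tau$ be admissible.*

*If $\varepsilon^{-2\tau}u'f(\varepsilon,z)$ has a finite limit $\xi(z)$ for almost every $z\in U$, then the first relation in (5) holds for $u,\tau,\xi$. Moreover, on an open subset $U_0$ of full measure in $U$, the function $\xi$ is $C^1$ and the convergence is locally uniform.*

*If instead, for almost every $z\in U$, $u'f(\varepsilon,z)=0$ for all small $\varepsilon$, then the second relation in (5) holds, and the vanishing is locally uniform on such a set $U_0$.*

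PROOF. Set $\xi=0$ where no finite limit exists, so that $\xi$ is definable. Apply (O5) to $\varepsilon^{-2\tau}u'f-\xi$. It yields a rational $c>0$ such that, at every point of convergence,

$$
|\varepsilon^{-2\tau}u'f(\varepsilon,z)-\xi(z)|\le\varepsilon^c
$$

for all small $\varepsilon$. Let $e(z)$ be the largest number in $[0,1]$ such that this holds for all $0<\varepsilon<e(z)$. The function $e$ is definable and positive almost everywhere on $U$. By (O3) and (O4), there is an open set $U_0$ of full measure in $U$ on which $e$ is positive and continuous and $\xi$ is $C^1$. The convergence is uniform on compact subsets of $U_0$.

Given $\delta>0$, choose a compact $Q\subset U_0$ with $\mathbb P\{Z\in\overline U\setminus\operatorname{int}Q\}<\delta$. This is possible because $\partial U$ is null. Then $\limsup\mathbb P\{Z_n\in U\setminus Q\}\le\delta$.

Choose $\eta$ so small that the closed $\eta$-neighborhood of $Q$ lies in $U_0$, and that $\xi$ varies there by at most $\delta$ over distances at most $\eta$. If $Z_n\in Q$ and $\theta_n=T_n(y)$ with $\|y-Z_n\|\le\eta$, then

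$$
|n^\tau u'h(\theta_n)-\xi(Z_n)|\le2\delta
$$

for all large $n$. Theorem 1(a) completes the proof of the first assertion. For the second, define $e(z)$ through the equality $u'f(\varepsilon,z)=0$ and repeat the argument. □

PROOF OF THEOREM 2. Apply (O5) to $u'f(\varepsilon,z)$, with $(u,z)$ as the parameter, to obtain exponents $\sigma_1<\dots<\sigma_l$. Put $\sigma_{l+1}=\infty$ and define

$$
\begin{aligned}
W_i(z)&=\{u:u'f(\varepsilon,z)=O(\varepsilon^{\sigma_i})\},\qquad i\le l,\\
W_{l+1}(z)&=\{u:u'f(\varepsilon,z)=0\text{ for all small }\varepsilon\}.
\end{aligned}
$$

These are decreasing linear subspaces with $W_1(z)=\mathbb R^p$. For $i\le l$ and $u\in W_i(z)$, the quantity $\varepsilon^{-\sigma_i}u'f(\varepsilon,z)$ has a finite limit. This limit is zero exactly when $u\in W_{i+1}(z)$.

For a nonempty open definable set $U$, consider the subspaces

$$
V_i(U)=\{u:u\in W_i(z)\text{ for almost every }z\in U\}.
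$$

Choose an orthonormal basis adapted to this chain. Assign the exponent $\sigma_i/2$ to the basis vectors in $V_i(U)\cap V_{i+1}(U)^\perp$, and the exponent $\infty$ to those in $V_{l+1}(U)$. Lemma 3 gives (5).

A nontrivial combination $u$ of the basis vectors with exponent $\sigma_i/2<\infty$ lies outside $V_{i+1}(U)$. Its limit is therefore nonzero on a set of positive measure. Thus there is a mixed-rates limit on every $U$. Taking $U=\mathbb R^m$ proves (a), where the convergence in distribution follows because the $\xi_j$ are continuous almost everywhere.

For (b), let $V_i[z]$ be the union of the spaces $V_i(B)$ over open balls $B$ centered at $z$. These spaces increase as $B$ shrinks, so the union equals $V_i(B)$ for all small $B$. By (O3), "almost every" can be expressed here by a first-order formula, so the relation $u\in V_i[z]$ is definable. Let $O$ be the open definable set of points near which all the maps $z\mapsto V_i[z]$ are constant.

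The set $O$ is dense. Indeed, in any open ball choose $z$ to maximize $\sum_i\dim V_i[z]$. Every nearby $y$ satisfies $V_i[y]\supset V_i[z]$ for all $i$, and maximality forces equality. By (O2) and (O3), $O$ has full measure and finitely many components.

On a component $U$, each $V_i[z]$ is a fixed space. A countable covering by balls shows that this space is contained in $V_i(U)$. Suppose that $u\in W_{i+1}(z)$ for all $z$ in a subset of $U$ of positive measure. The set of such $z$ is definable, so it contains a ball, and hence $u\in V_{i+1}(U)$. Consequently, each $u\in V_i(U)\setminus V_{i+1}(U)$ has a nonzero limit almost everywhere on $U$. This proves (b).

If $K$ does not depend on $\lambda$, then $f(\varepsilon,cz)=f(c\varepsilon,z)$. This gives the homogeneity of $\xi_j$ and the equality $W_i(cz)=W_i(z)$. Hence $O$ and its components are cones, which proves (c).

If $h=\Phi$, then $f(\varepsilon,\cdot)$ is almost everywhere the gradient of a convex Lipschitz function. In the sense of distributions, therefore,

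$$
\partial_k\big(\varepsilon^{-2\tau_j}u_j'f\big)=\varepsilon^{-2\tau_j}\,\partial_j(u_k'f).
$$

Let $\varepsilon\downarrow0$ on an open set of full measure where Lemma 3 applies to all the basis vectors. The left side converges to $\partial_k\xi_j$. The right side converges to $0$ if $\tau_k>\tau_j$, and to $\partial_j\xi_k$ if $\tau_k=\tau_j$. Within a block, nonnegative definiteness of the distributional Hessian also passes to the limit. This proves (d). □

8.3. *Proof of Theorem* 3. Take $B_n=\{\theta\in\Theta:\|\theta\|\le\delta_n\}$. Representation (2) holds with

$$
R_n(\theta)=-\nu_n(g_\theta-\theta'\Delta)-n^{1/2}[G(\theta)-K(\theta)].
$$

Condition (i) of Theorem 1 is the central limit theorem.

In case (a), every $\theta\in S_n(z)$ satisfies $G(\theta)\le2n^{-1/2}\|z\|\sup_\Theta\|\Phi\|$. The function $G$ is lower semicontinuous and positive on $\Theta\setminus\{0\}$. Hence the sets $S_n(z)$ shrink to the origin, uniformly over $\|z\|\le n^{1/4}$. Conditions (ii) and (iii) thus hold if $\delta_n\to0$ slowly enough, and (iv) is (6).

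In case (b), $\nabla(G-K)=o(\|\theta\|^{k-1})$. After shrinking $\Theta$, both $G$ and $K$ are at least $c\|\theta\|^k$ on it. Comparison with the value at the origin gives

$$
c\|\theta\|^{k-1}\le n^{-1/2}\|z\|\qquad\text{for }\theta\in S_n(z).
$$

The same comparison, together with (6) and consistency, gives $\|\theta_n\|^{k-1}=O_p(n^{-1/2})$. So (ii) and (iii) hold with $\delta_n^{k-1}=M_nn^{-1/2}$, for any $M_n\to\infty$. On the ball of radius $\delta_n$, the Lipschitz constant of $n^{1/2}(G-K)$ is at most $M_n\gamma(\delta_n)$, where $\gamma(\delta)\to0$ as $\delta\to0$. This tends to zero if $M_n$ grows slowly enough, and (iv) follows from (6). □

8.4. *Proof of Theorem* 4. Let $\mathcal H$ be the separable Hilbert space of real power series $f=\sum f_\kappa\theta^\kappa$ with

$$
\|f\|^2=\sum_\kappa\rho^{2|\kappa|}f_\kappa^2<\infty.
$$

Its elements are analytic on the cube $\max_i|\theta_i|<\rho$. Coefficients and evaluations at points of this cube are continuous functionals. By (7), the loss is a square-integrable random element $g$ of $\mathcal H$ with mean $G$. Let $\mathcal H_0$ be the closed linear span of the support of $g-G$. Then $\nu_ng\in\mathcal H_0$ almost surely, and $\|\nu_ng\|=O_p(1)$.

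For $f\in\mathcal H$, write $\delta f(\theta,\vartheta)=f(\theta)-f(\vartheta)$. The next lemma finds finitely many functions that describe all increments in $\mathcal H_0$ up to a small relative error.

LEMMA 4. *Suppose that $\mathcal H_0$ contains a nonconstant function. There are $\Phi_1,\dots,\Phi_m\in\mathcal H_0$, a continuous linear surjection $\Lambda:\mathcal H_0\to\mathbb R^m$, and constants $C,r>0$, such that*

$$
|\delta f-\Lambda(f)'\delta\Phi|\le C\|f\|\,(\|\theta\|+\|\vartheta\|)\,\|\delta\Phi\| \tag{10}
$$

*for all $f\in\mathcal H_0$ and all $\|\theta\|,\|\vartheta\|\le r$.*

PROOF. The ring of convergent real power series in $(\theta,\vartheta)$ is Noetherian and local. Denote its maximal ideal by $\mathfrak m$. Two standard facts will be used. By Nakayama's lemma, elements of an ideal $I$ whose classes span $I/\mathfrak mI$ generate $I$. By Krull's intersection theorem, every ideal $I$ equals $\bigcap_k(I+\mathfrak m^k)$.

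Let $I\neq0$ be the ideal generated by $\{\delta f:f\in\mathcal H_0\}$. The real vector space $I/\mathfrak mI$ has finite positive dimension and is spanned by the classes of these generators. Choose $\Phi_1,\dots,\Phi_m\in\mathcal H_0$ so that the classes of the $\delta\Phi_j$ form a basis. Then the $\delta\Phi_j$ generate $I$. Let $\Lambda(f)$ be the coordinate vector of the class of $\delta f$. The map $\Lambda$ is linear, and it sends $\Phi_j$ to the $j$th unit vector.

The kernel of $\Lambda$ is $\mathcal N=\{f\in\mathcal H_0:\delta f\in\mathfrak mI\}$. For each $k$, the condition $\delta f\in\mathfrak mI+\mathfrak m^k$ is linear and involves finitely many coefficients of $f$. By Krull's theorem, $\mathcal N$ is closed. Since $\Lambda$ has finite rank, it is continuous.

For $f\in\mathcal N$, one can write $\delta f=\sum_ja_j\,\delta\Phi_j$ with $a_j\in\mathfrak m$. Hence $f$ belongs, for some integer $k>1/\rho$, to

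$$
\mathcal N_k=\{f\in\mathcal N:|\delta f|\le k(\|\theta\|+\|\vartheta\|)\|\delta\Phi\|\text{ whenever }\|\theta\|,\|\vartheta\|\le1/k\}.
$$

These sets are closed, convex and symmetric. By Baire's theorem, one of them contains a ball of $\mathcal N$ centered at zero. By homogeneity, (10) holds for all $f\in\mathcal N$. For general $f$, apply this to $f-\Lambda(f)'\Phi$, which lies in $\mathcal N$ and has norm $O(\|f\|)$. □

PROOF OF THEOREM 4. The constant term of $g$ is zero and some other coefficient is random, so Lemma 4 applies. Shrink $\Theta$ so that it lies in the ball of radius $r$. Then $\Theta$, and the restrictions of $G$ and $\Phi$ to it, are definable in $\mathbb R_{\rm an}$. Representation (2) holds with $K=G$ and

$$
Z_n=-\Lambda(\nu_ng),\qquad R_n=-\big[\nu_ng-\Lambda(\nu_ng)'\Phi\big].
$$

The vector $Z_n$ is a normalized sum of independent copies of the centered, square-integrable vector $-\Lambda(g-G)$. If $v'\Lambda(g-G)=0$ almost surely, then $v'\Lambda$ vanishes on $\mathcal H_0$ by continuity. Surjectivity then gives $v=0$. The covariance is therefore nonsingular, and condition (i) of Theorem 1 holds.

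Choose $\delta_n\to0$ and $B_n$ as in case (a) of Section 8.3, which gives (ii) and (iii). By (10), condition (iv) holds with

$$
\omega_n=2C\delta_n\|\nu_ng\|=o_p(1).
$$

So Theorems 1 and 2 apply, and the finite exponents are rational. For $h(\theta)=\theta$ they are positive, because $\theta_n=o_p(1)$ and the limits do not vanish almost everywhere.

Finally, if $\Phi(\theta)=\Phi(\vartheta)$, then (10) gives $f(\theta)=f(\vartheta)$ for all $f\in\mathcal H_0$. Hence $g_\theta-g_\vartheta$ is almost surely constant. Under the last assumption of the theorem, $\Phi$ is thus one-to-one on $\Theta$, and the rule for ties is vacuous. □
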